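# A short proof of Bahmani's instance-dependent tail bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Bahmani's instance-dependent uniform tail bound for empirical processes from Markov's inequality and the union bound. The proof rests on one observation: a suitably penalized maximum over a net is unlikely to increase when the net is refined. It needs no triangle inequality, no counting of pairs of net points, and no nested partitions. The same observation improves the complexity term from $2\gamma$ to $\gamma$ and allows arbitrary quantile bounds in place of the Cramér seminorms.

## 1. The theorem

Let $X,X_1,\dots,X_n$ be i.i.d. Let $\mathbb V$ be a vector space of functions $g$ such that $\mathbb E g(X)=0$ and $\mathbb E e^{\lambda g(X)}<\infty$ for $\lambda$ near $0$. For $s>0$ put

$$
Lg=\frac1n\sum_{i=1}^n g(X_i),\qquad
T_s(g)=\inf_{\lambda>0}\frac{s+\log\mathbb E e^{\lambda g(X)}}{\lambda},\qquad
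\tau_s(g)=\max\{T_{s/n}(g),\,T_{s/n}(-g)\}.
$$

In the notation of [1], $L=\mathbb E_n$ and $\tau_s=\bar T_{s/n}$. We have $\tau_s(0)=0$. Also $\tau_s\ge0$, because $\mathbb E e^{\lambda g(X)}\ge 1+\lambda\mathbb E g(X)=1$.

Fix $r\ge\log 2$ and set

$$
m=\lfloor\log_2(r/3)\rfloor,\qquad s_j=r+(r+1)2^j\quad(j\ge0).
$$

Let $\mathcal A\subset\mathbb V$ be finite. An increasing sequence $(\mathcal A_\ell)$ of subsets of $\mathcal A\cup\{0\}$ is *admissible* if $\mathcal A_\ell=\{0\}$ for $\ell\le0$ and $|\mathcal A_\ell|\le2^{2^\ell}$ for $\ell\ge1$. Bahmani's functional $\gamma(\mathcal A;r,m,n)$ is

$$
\gamma=\inf_{(\mathcal A_\ell)\text{ admissible}}\ \max_{a\in\mathcal A}\ \sum_{j\ge0}\ \min_{b\in\mathcal A_{m+j}}\tau_{s_j}(a-b).
$$

Negative indices occur only when $r<3$. They are left implicit in [1], and $\mathcal A_\ell=\{0\}$ is the only increasing extension by nonempty sets.

**Theorem 1** (Bahmani [1, Theorem 1]). *Let $\mathcal F\subset\mathbb V$ be finite with $0\in\mathcal F$, and let $k\ge0$ be an integer. Suppose that $A:\mathcal F\to\mathcal F$ satisfies $|A[\mathcal F]|\le e^k$ and $\tau_{r+k}(A[f])\le\tau_{r+k}(f)$ for all $f\in\mathcal F$. Put $\mathcal A=\{f-A[f]:f\in\mathcal F\}$. Then, with probability at least $1-2e^{-r}$, every $f\in\mathcal F$ satisfies*

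$$
Lf-\tau_{r+k}(f)\le2\gamma+\min\Big\{2\tau_{2r+1}(f-A[f]),\ \max_{a\in\mathcal A}\tau_{2r+1}(a)\Big\}.
\tag{1}
$$

## 2. Previous work and what is new

The only earlier proof of Theorem 1 that I know is the one in [1]. It introduces the "deflation" $f=A[f]+(f-A[f])$, which we keep. It then applies Talagrand's generic chaining [2], truncated as in Dirksen [3].

That proof relies on a lemma stating that $\tau_s$ is a seminorm, which [1] derives from convex conjugacy and strong duality. The lemma also follows from Hölder's inequality; see Pinelis [4] and, in the language of risk measures, Ahmadi-Javid [5]. Substituting the Hölder argument into [1] gives the simplest route I know from the literature. The table compares that route with the present proof.

| Ingredient | Simplest known route | This proof |
|---|---|---|
| Triangle inequality for $\tau_s$ | Proved as a lemma and used at every scale | Not used |
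| Monotonicity of $\tau_s$ in $s$ | Used at every scale | Not used |
| Union bound at one scale | Over pairs of points from two nets | Over the points of one net |
| First net of the truncated chain | Needs its own union bound | Treated like every other net |
| The minimum in (1) | Two estimates, one for each entry | One estimate, at most either entry |

Other forms of chaining also count points rather than pairs, for example those of Contal and Vayatis [6], who use quantiles of increments, and of Chu and Raginsky [7]. They require the approximations to form a tree, which the nearest-point maps in the definition of $\gamma$ need not do. The recent pointwise bounds of Xu [8] and of Hu and Simchi-Levi [9] use peeling or nested refinements. They concern Gaussian or mixed-tail metrics and hold up to constant factors, so they do not give (1).

**What is new** is estimate (4) below. Comparing maxima over successive nets is familiar from proofs of Dudley's bound (see [10, §3]). We compare maxima in which each function carries its own penalty. Among functions with the same approximation, only the least penalized one matters, so the union bound can be applied directly to its two approximation errors. The argument is still multiscale, as $\gamma$ is, but it never estimates a distance between two net points.

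Section 3 is the complete proof and uses none of the cited results. Section 4 gives a new strengthening, which is not needed for Theorem 1.

## 3. Proof of Theorem 1

If $t=(s/n+\log\mathbb E e^{\lambda g(X)})/\lambda$ is finite, Markov's inequality gives $\mathbb P(Lg>t)\le e^{-n\lambda t}(\mathbb E e^{\lambda g(X)})^n=e^{-s}$. Let $t$ decrease to its infimum over $\lambda>0$, and do the same for $-g$. This gives Chernoff's bound

$$
\mathbb P\big(Lg>\tau_s(g)\big)\le e^{-s},\qquad
\mathbb P\big(-Lg>\tau_s(g)\big)\le e^{-s}.
\tag{2}
$$

**The penalized maxima.** In the definition of $\gamma$ we may take $\mathcal A_\ell=\mathcal A\cup\{0\}$ as soon as admissibility allows. Only finitely many sequences remain, and we fix one that attains $\gamma$.

For $a\in\mathcal A$, put $a_0=0$. For $j\ge1$, let $a_j\in\mathcal A_{m+j}$ minimize $\tau_{s_j}(a-a_j)$, taking $a_j=a$ when possible. For $j\ge0$ define

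$$
d_j(a)=\tau_{s_j}(a-a_j),\qquad
W_j(a)=La_j-\sum_{i=1}^j\big(d_{i-1}(a)+d_i(a)\big),\qquad
Z_j=\max_{a\in\mathcal A}W_j(a).
$$

Then $Z_0=0$. For large $j$ we have $a_j=a$ and $d_j(a)=0$, so

$$
W_j(a)=La-d_0(a)-2\sum_{i\ge1}d_i(a)\ \ge\ La-\tau_{2r+1}(a)-2\gamma.
\tag{3}
$$

**The maxima are unlikely to increase.** We claim that for $j\ge1$,

$$
\mathbb P(Z_j>Z_{j-1})\le|\mathcal A_{m+j}|\,\big(e^{-s_{j-1}}+e^{-s_j}\big).
\tag{4}
$$

The variable $W_j(a)$ is $La_j$ minus a nonrandom penalty. For each value of $a_j$, keep one $a$ with the least penalty. This gives a nonrandom set $R$ with $|R|\le|\mathcal A_{m+j}|$ on which the maximum $Z_j$ is always attained. If $Z_j>Z_{j-1}$, then a maximizer $a\in R$ satisfies

$$
0<W_j(a)-W_{j-1}(a)=\big[L(a-a_{j-1})-d_{j-1}(a)\big]+\big[L(a_j-a)-d_j(a)\big],
$$

so one of the two brackets is positive. For fixed $a$, this has probability at most $e^{-s_{j-1}}+e^{-s_j}$ by (2). Summing over $a\in R$ proves (4).

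**Conclusion.** Since $2^m\le r/3$ and $\log2<3/4$, we have $|\mathcal A_{m+j}|\le e^{r2^j/4}$. Also $e^{1+r/2}\ge e\sqrt2>3$ and $2^{j-1}\ge j$. Hence

$$
\sum_{j\ge1}\mathbb P(Z_j>Z_{j-1})
\le2e^{-r}\sum_{j\ge1}e^{-(1+r/2)2^{j-1}}
\le2e^{-r}\sum_{j\ge1}3^{-j}=e^{-r}.
$$

So with probability at least $1-e^{-r}$, every $Z_j$ is at most $Z_0=0$, and (3) gives

$$
La\le\tau_{2r+1}(a)+2\gamma\qquad\text{for all }a\in\mathcal A.
\tag{5}
$$

The map $A$ takes at most $e^k$ values. By (2), with probability at least $1-e^ke^{-(r+k)}=1-e^{-r}$,

$$
L(A[f])\le\tau_{r+k}(A[f])\le\tau_{r+k}(f)\qquad\text{for all }f\in\mathcal F.
\tag{6}
$$

Add (5) and (6), with $a=f-A[f]$. Since $\tau_{2r+1}(a)$ is at most each entry of the minimum in (1), the theorem follows. ∎

## 4. A stronger theorem from the same observation

**Theorem 2.** *Let $L$ be any random linear functional on a real vector space $\mathbb V$. Let $\tau_s:\mathbb V\to[0,\infty)$, $s>0$, be any functions that satisfy $\tau_s(0)=0$ and (2), and define $\gamma$ from them. Let $r,\mathcal F,k,A$ be as in Theorem 1. Then, with probability at least $1-2e^{-r}$, every $f\in\mathcal F$ satisfies*

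$$
Lf-\tau_{r+k}(f)\le\gamma+\tau_{2r+1}(f-A[f]).
$$

*Proof.* Section 3 used no other properties of $L$ and $\tau_s$. Keep $a_j$ and $d_j(a)$, but now advance two scales at a time. For $j\ge1$ write $j^-=\max\{j-2,0\}$. Put $W'_0(a)=0$ and

$$
W'_j(a)=W'_{j^-}(a)+\big[L(a-a_{j^-})-d_{j^-}(a)\big]+\big[L(a_j-a)-d_j(a)\big].
$$

Let $Z'_j=\max_a W'_j(a)$. By induction, $W'_j(a)$ is $La_j$ minus a nonrandom penalty. The proof of (4) therefore gives

$$
\mathbb P(Z'_j>Z'_{j^-})\le e^{r2^j/4}\big(e^{-s_{j^-}}+e^{-s_j}\big).
$$

We have $e^{-1-r/2}<0.27$, $e^{-1}<0.37$ and $\sum_{j\ge1}e^{-2^j}\le1/(e^2-1)<0.16$. So these probabilities sum to at most

$$
e^{-r}\Big(e^{-1-r/2}+\sum_{j\ge2}e^{-2^{j-2}}+\sum_{j\ge1}e^{-2^j}\Big)
<(0.27+0.53+0.16)\,e^{-r}<e^{-r}.
$$

Thus, with probability at least $1-e^{-r}$, every $Z'_j$ is at most $0$. Taking one large even $j$ and one large odd $j$ gives, for all $a\in\mathcal A$,

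$$
La\le d_0(a)+2\sum_{i\ge1}d_{2i}(a),\qquad
La\le d_0(a)+2\sum_{i\ge1}d_{2i-1}(a).
$$

Averaging the two yields $La\le d_0(a)+\sum_{j\ge1}d_j(a)\le\tau_{2r+1}(a)+\gamma$. Now add (6). ∎

Theorem 2 also contains, with better constants, the theorem of [1, §5] for centered functions that are merely integrable. There $\tau_s(g)$ is the larger of the two numbers

$$
\inf_{t\in\mathbb R}\big\{t+e^s\,\mathbb E(\pm Lg-t)_+\big\}.
$$

These vanish at $g=0$, and they are nonnegative because $\mathbb E Lg=0$. Markov's inequality applied to $(\pm Lg-t)_+$ gives (2).

One may even take $\tau_s(g)$ to be the least nonnegative number for which (2) holds. This choice needs neither moments nor independence, and in general it does not satisfy the triangle inequality.
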